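\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ulr}{\operatorname{Ulr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathbf M}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Complete Intersections of Wild Ulrich Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth complete intersection of positive dimension in projective space, over an algebraically closed field of any characteristic. We show that $X$ is strictly Ulrich wild unless it is a linear space, a quadric or an elliptic curve. This proves a conjecture of Faenzi and Pons-Llopis for smooth complete intersections. With the same exceptions, $X$ carries stable Ulrich bundles of arbitrarily large rank, in families whose dimension grows quadratically with the rank. The problem reduces to curves and del Pezzo surfaces by means of an exact functor, modelled on the double branched cover, which presents every Ulrich sheaf on a subscheme of $X$ as a quotient of an Ulrich bundle on $X$.
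\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. The letter $R$ stands for a standard graded $k$-algebra; $R$-modules are finitely generated and graded, and homomorphisms have degree zero. Write $\nu(M)$ for the minimal number of generators of $M$ and $\e(M)$ for its multiplicity. A maximal Cohen--Macaulay (MCM) module satisfies $\nu(M)\le \e(M)$. It is an {\it Ulrich module} if equality holds and it is generated in degree zero. The Ulrich modules, together with $0$, form a category $\Ulr(R)$.

Suppose that $X=\Proj R$ has dimension $m\ge1$. Sheafification identifies $\Ulr(R)$ with the category of coherent sheaves $E$ on $X$ such that
$$H^*(X,E(-i))=0\qquad\text{for } 1\le i\le m,$$
by \cite[Prop.~2.1]{ESW}. When $X$ is smooth these sheaves are vector bundles, the {\it Ulrich bundles}. We say that $R$, or $X$, is {\it strictly Ulrich wild} provided that for each finitely generated $k$-algebra $\Lambda$ there is a fully faithful exact $k$-linear functor from the finite-dimensional $\Lambda$-modules to $\Ulr(R)$. In that case there are indecomposable Ulrich modules of arbitrarily large multiplicity, and every finite-dimensional algebra is the endomorphism ring of an Ulrich module.

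Our concern is with complete intersections
$$R=k[x_0,\dots,x_n]/(f_1,\dots,f_c),\qquad d_j:=\deg f_j\ge2,$$
for which we put $\sigma:=\sum_j(d_j-1)$. Thus $\sigma\le1$ for linear spaces and quadrics, and $\sigma=2$ for cubics and for intersections of two quadrics. If all MCM modules are admitted, the representation type of such a ring is known.

\begin{thm}\label{known}
Let $X=\Proj R$ be a smooth complete intersection of dimension $m\ge1$, and assume that the characteristic is not $2$. The category of graded MCM $R$-modules has
\begin{enumerate}
\item finite type, up to shifts, if $\sigma\le1$;
\item tame type if $\sigma=2$ and $m=1$; and
\item wild type in all other cases.
\end{enumerate}
\end{thm}

Part (1) is due to Kn\"orrer \cite{Kn} and to Buchweitz, Eisenbud and Herzog \cite{BEH}, and (2) comes from Atiyah's classification of bundles on elliptic curves \cite{At}. Drozd and Tovpyha \cite{DT} proved (3) in many cases. The general statement is part of a theorem of Faenzi and Pons-Llopis \cite{FP} on reduced arithmetically Cohen--Macaulay schemes. Their wild families consist mostly of syzygies of modules on a linear section, and such syzygies are in general not Ulrich. They conjectured that, apart from the familiar exceptions of low degree, one should have the stronger property of strict Ulrich wildness. Anghel \cite{An} has since found smooth varieties with no Ulrich bundle at all. Complete intersections, on the other hand, always have one, by a theorem of Herzog, Ulrich and Backelin \cite{HUB}, so they are the natural first class in which to test the conjecture.

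Progress has been made one family at a time. Beyond curves, Ulrich bundles of unbounded rank, in large families, have been constructed on del Pezzo surfaces \cite{CH,MP}, on K3 surfaces \cite{Fa}, on cubic threefolds \cite{CH,LMS} and on cubic fourfolds \cite{FK}. For intersections of two quadrics see \cite{CKL} and the recent work of Jung, Lee and Moon \cite{JLM}. These arguments start from bundles of small rank or from an explicit description of the derived category, and they use a negative Euler characteristic to produce extensions. None of this is available in general. On a smooth surface of degree $d$ in $\PP^3$, an Ulrich bundle of rank $r$ whose first Chern class is proportional to the hyperplane class has
$$\chi(E,E)=r^2d(d^2-12d+23)/12,$$
which is positive for $d\ge10$. In high dimension there are no Ulrich bundles of small rank \cite{LRT,Kth}. As far as we know, the conjecture was open even for general surfaces of large degree in $\PP^3$.

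We prove it for all smooth complete intersections: {\it $X$ is strictly Ulrich wild unless it is a linear space, a quadric or an elliptic curve.} In the wild cases we also obtain stable Ulrich bundles of arbitrarily large rank, moving in families of quadratically growing dimension.

The plan is taken from the paper of Leuschke and Wiegand \cite{LW} on hypersurfaces of bounded Cohen--Macaulay type. They build large indecomposable modules in dimension one and carry them upward with Kn\"orrer's double branched cover. The point is that a module $M$ on a hyperplane section is a direct summand of the restriction of a module $M^\sharp$ of comparable size. For forms of degree greater than two the syzygy functor $M\mapsto M^\sharp$ does not preserve Ulrich modules, and in \S1 we construct a substitute that does. It combines the generalized Clifford matrices of Childs \cite{Ch} and of Backelin and Herzog \cite{BH}, used as in \cite{HUB}, with the device of factoring the difference of two copies of an equation, as for the stabilized diagonal \cite{Dy}. The given module is recovered as a quotient instead of a summand, so the Jordan--H\"older theorem takes over the role that Krull--Schmidt plays in \cite{LW}. In \S2 we treat curves and del Pezzo surfaces. The results are assembled in \S3, along with an application to Clifford algebras of forms of higher degree.

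\section{Lifting from a linear section}

This section reduces the problem to small dimension. Everything rests on the following theorem, in which no smoothness is assumed.

\begin{thm}\label{lift}
Let $R$ be a graded complete intersection, and let $R'$ be any non-zero graded quotient ring of $R$. There exist an integer $q\ge1$, an exact $k$-linear functor
$$\Phi\colon\Ulr(R')\longrightarrow\Ulr(R)$$
with $\nu(\Phi(U))=q\,\nu(U)$, and a surjection of $R$-modules $\Phi(U)\to U$ which is natural in $U$.
\end{thm}

\subsection*{Ulrich Modules as Representations}

We begin with some standard facts. Let $R$ have dimension $t$. Choose a linear Noether normalization $T=k[x_1,\dots,x_t]\subseteq R$, and write $R=T[y_1,\dots,y_s]/I$ with the $y_j$ of degree one. An $R$-module $M$ is MCM exactly when it is free over $T$, and its rank over $T$ is then $\e(M)$. Hence $M$ is Ulrich if and only if $M=T\otimes_kM_0$. Equivalently, $M$ is MCM and has Hilbert series $\nu/(1-z)^t$ for some integer $\nu$.

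On such a module $y_j$ acts as $\sum_ix_iY_{ij}$, where the $Y_{ij}$ are linear operators on $M_0$. The conditions that these actions commute and satisfy the equations in $I$ become non-commutative polynomial relations among the $Y_{ij}$, on comparing coefficients of monomials in $x$. Let $C(R)$ be the finitely generated algebra with these generators and relations. Every homomorphism of Ulrich modules has the form $1\otimes\phi$, and an extension of two modules of the form $T\otimes_kV$, with $V$ in degree zero, has that form again. We therefore have the following.

\begin{lemma}\label{abelian}
The category $\Ulr(R)$ is closed under kernels, cokernels and extensions of graded modules. The functor $M\mapsto M_0$ is an equivalence from $\Ulr(R)$ to the category of finite-dimensional $C(R)$-modules. \qed
\end{lemma}

The words {\it simple}, {\it subobject} and {\it composition factor} will refer to this abelian category. The length of $M$ is at most $\nu(M)$, and a simple object has endomorphism ring $k$. Groups $\Ext^1$ may be computed in $\Ulr(R)$ or, when $\dim R\ge2$, among sheaves on $X=\Proj R$, since an extension of Ulrich sheaves is Ulrich. If $X$ is integral then $\nu(M)=\rank(M)\deg X$. If $X$ is smooth, the simple objects are the stable Ulrich bundles; see \cite[Theorem 2.9]{CH}. (This holds in every characteristic, because the direct image of an Ulrich sheaf on $\Proj T$ is trivial.)

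By \cite{Ar,Pr} there is an affine variety $\MM_R(\nu)$, possibly reducible, whose points are the isomorphism classes of semisimple objects with $\nu$ generators. It is the quotient of the variety of $\nu$-dimensional representations of $C(R)$ by $\mathrm{GL}_\nu$, and a representation is sent to the direct sum of its composition factors. The simple objects form an open subset $\MM^s_R(\nu)$.

\subsection*{The Branched Cover}

A square matrix $A$ of linear forms with $A^d=F\cdot1$ defines an Ulrich module on the $d$-fold branched cover $z^d=F$. The next lemma is the construction of \cite{Ch,BH}, with attention paid to one row of the matrix. For $d=2$ it is an iteration of Kn\"orrer's doubling.

\begin{lemma}\label{matrix}
Let $P$ be a polynomial ring over $k$, let $J$ be an ideal generated by linear forms, and let $F\in J$ be a form of degree $d\ge2$. There is a square matrix $A$ of linear forms such that $A^d=F\cdot1$ and all entries in the first row of $A$ belong to $J$.
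\end{lemma}

\begin{proof}
Write $F=\sum_{i=1}^h\ell_{i,0}\ell_{i,1}\cdots\ell_{i,d-1}$, where the $\ell_{i,j}$ are linear forms and each $\ell_{i,0}$ lies in $J$. Let $\omega\in k$ be a root of the $d$th cyclotomic polynomial. This polynomial divides the Gaussian binomial coefficients with top entry $d$ and bottom entry strictly between $0$ and $d$. Consequently, in any characteristic,
\begin{equation}\label{binomial}
ab=\omega ba\quad\Longrightarrow\quad(a+b)^d=a^d+b^d.
\end{equation}
On the free module with basis $\{e_j\mid j\in\mathbb Z/d\}$ define
$$\tau(e_j)=\omega^je_j,\qquad a_i(e_{j+1})=\ell_{i,j}e_j .$$
Then $\tau^d=1$, $a_i\tau=\omega\tau a_i$, and $a_i^d=\ell_{i,0}\cdots\ell_{i,d-1}$. On the $h$th tensor power of this module put
$$A_i=\tau^{\otimes(i-1)}\otimes a_i\otimes1^{\otimes(h-i)},\qquad A=A_1+\dots+A_h.$$
We have $A_iA_{i'}=\omega A_{i'}A_i$ for $i<i'$. Repeated use of (\ref{binomial}) gives $A^d=\sum_iA_i^d=F\cdot1$. List $e_0^{\otimes h}$ first among the basis vectors. The only possibly non-zero entries in the corresponding row of $A$ are $\ell_{1,0},\dots,\ell_{h,0}$.
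\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
Write $R=S/(f_1,\dots,f_c)$ and $R_j=S/(f_1,\dots,f_j)$, where $S$ is a polynomial ring and the $f_j$ form a regular sequence. Choose variables $S=k[x,y]$ such that $x=(x_1,\dots,x_t)$ gives a Noether normalization of $R'$, and let $y=(y_1,\dots,y_s)$ be the remaining ones. Introduce a second copy $u=(u_1,\dots,u_s)$ of the variables $y$, and set
$$P=k[x,y,u],\qquad J=(y_1-u_1,\dots,y_s-u_s),\qquad F_j=f_j(x,y)-f_j(x,u).$$
Since $F_j\in J$, Lemma~\ref{matrix} provides a $q_j\times q_j$ matrix $A_j$ of linear forms in $P$ with $A_j^{d_j}=F_j\cdot1$ and with first row in $J$. These choices are made once and for all.

Given $U\in\Ulr(R')$, let $\Phi_0(U)=U\otimes_kk[y]$. We make this a $P$-module as follows. The variables $x$ act on $U$ as before, the variable $u_i$ acts on $U$ in the way that $y_i$ did, and the variables $y$ now act on the second factor. Then:
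\begin{enumerate}
\item[(a)] $\Phi_0(U)\cong S\otimes_kU_0$ as an $S$-module, because $U=k[x]\otimes_kU_0$;
\item[(b)] each $f_j(x,u)$ annihilates $\Phi_0(U)$, because $U$ is an $R$-module; and
\item[(c)] $\Phi_0(U)/J\Phi_0(U)\cong U$ as an $S$-module.
\end{enumerate}
For $j=1,\dots,c$ define the $P$-module $\Phi_j(U)$ by the exact sequence
\begin{equation}\label{step}
\Phi_{j-1}(U)(-1)^{q_j}\xrightarrow{\ A_j\ }\Phi_{j-1}(U)^{q_j}\longrightarrow\Phi_j(U)\longrightarrow0.
\end{equation}
We claim that $\Phi_j$ is an exact functor and that, as an $S$-module, $\Phi_j(U)$ is an Ulrich $R_j$-module with $q_1\cdots q_j\,\nu(U)$ generators. For $j=0$ this is (a).

Assume the claim for $j-1$. The module $\Phi_{j-1}(U)$ is a quotient of a direct sum of copies of $\Phi_0(U)$. By (b), therefore, $A_j^{d_j}$ acts on $\Phi_{j-1}(U)^{q_j}$ as multiplication by $f_j=f_j(x,y)$. This element is a non-zero-divisor on $R_{j-1}$, hence on every MCM $R_{j-1}$-module. So the map $A_j$ in (\ref{step}) is injective, and $f_j$ annihilates its cokernel. The depth lemma shows that the cokernel is an MCM $R_j$-module. Its Hilbert series is $q_j(1-z)$ times that of $\Phi_{j-1}(U)$, so it is Ulrich with the stated number of generators. Since $A_j$ is injective for every $U$, the snake lemma shows that $\Phi_j$ is exact. This proves the claim, and we put $\Phi=\Phi_c$ and $q=q_1\cdots q_c$.

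It remains to construct the surjection. Regard $U$ as a $P$-module annihilated by $J$. By (c) there is a natural $P$-linear surjection $\pi_0\colon\Phi_0(U)\to U$. Given $\pi_{j-1}\colon\Phi_{j-1}(U)\to U$, compose it with the projection of $\Phi_{j-1}(U)^{q_j}$ onto the first coordinate. The composite kills the image of $A_j$, since the first row of $A_j$ lies in $J$. It thus induces a natural surjection $\pi_j\colon\Phi_j(U)\to U$, and $\pi_c$ is the map we want.
\end{proof}

\subsection*{Reduction to Small Dimension}

For the remainder of the section $R$ is a complete intersection and $\bar R=R/(w)$, where $w$ is a regular sequence of linear forms. Extending $w$ to a linear system of parameters, we see that
$$M\longmapsto\bar M:=M/wM$$
is an exact functor from $\Ulr(R)$ to $\Ulr(\bar R)$ which preserves $\nu$. Let $\Phi$ and $q$ be given by Theorem~\ref{lift} for $R'=\bar R$. The surjection $\Phi(U)\to U$ factors through $\bar{\Phi(U)}$, so $U$ is a quotient of $\bar{\Phi(U)}$ in the category $\Ulr(\bar R)$.

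\begin{prop}\label{simple}
Let $U$ be a simple object of $\Ulr(\bar R)$. Then $U$ is a composition factor of $\bar G$ for some simple object $G$ of $\Ulr(R)$ with
$$\nu(U)\le\nu(G)\le q\,\nu(U).$$
Moreover, if $\MM^s_{\bar R}(\nu_0)$ is non-empty, there is an integer $\nu$ with $\nu_0\le\nu\le q\nu_0$ and $\dim\MM^s_R(\nu)\ge\dim\MM^s_{\bar R}(\nu_0)$.
\end{prop}

\begin{proof}
Reduce a composition series of $\Phi(U)$ modulo $w$. The result is a filtration of $\bar{\Phi(U)}$, and $U$ must be a composition factor of one of its steps. This proves the first assertion.

Reduction modulo $w$ and direct sum induce morphisms on the varieties $\MM$, since they do so equivariantly on the varieties of representations. For $\nu_0\le\nu\le q\nu_0$, consider the closed subset
$$Y_\nu\subseteq\MM^s_R(\nu)\times\MM^s_{\bar R}(\nu_0)\times\MM_{\bar R}(\nu-\nu_0)$$
of triples $(G,U,V)$ such that $\bar G$ and $U\oplus V$ have the same image in $\MM_{\bar R}(\nu)$. By the Jordan--H\"older theorem the first projection of $Y_\nu$ has finite fibers. By the first assertion the second projections of the $Y_\nu$ together cover $\MM^s_{\bar R}(\nu_0)$. Now compare dimensions.
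\end{proof}

We do not claim that $\Phi$ is full, or that it preserves indecomposability. What it does transport is the following property of extensions. Say that a ring has an {\it infinite fan} provided there are a simple Ulrich module $G$ and infinitely many pairwise non-isomorphic simple Ulrich modules $H_i$, with $\nu(H_i)$ bounded, such that $\Ext^1(G,H_i)\ne0$ for every $i$.

\begin{prop}\label{fan}
If $\bar R$ has an infinite fan, then so has $R$.
\end{prop}

\begin{proof}
Let $E$ and $F_1,F_2,\dots$ form an infinite fan in $\Ulr(\bar R)$. Choose $b$ with $q(\nu(E)+\nu(F_i))\le b$ for all $i$. Form the directed graph whose vertices are the isomorphism classes of simple objects of $\Ulr(R)$ with at most $b$ generators, with an arrow $G\to H$ whenever $\Ext^1(G,H)\ne0$. Suppose that $R$ has no infinite fan. Then only finitely many arrows leave each vertex. Let $\Gamma$ be the set of vertices that can be reached from a composition factor of $\Phi(E)$ by a path of length at most $b$. This set is finite, so we can choose $F=F_i$ which is not a composition factor of $\bar H$ for any $H\in\Gamma$.

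Take a non-split extension $0\to F\to U\to E\to0$. It gives an exact sequence
$$0\longrightarrow\Phi(F)\longrightarrow\Phi(U)\longrightarrow\Phi(E)\longrightarrow0.$$
Let $\psi$ be the composite $\Phi(U)\to U\to E$. It is surjective, and by naturality it vanishes on $\Phi(F)$. For any subobject $N$ of $\Phi(U)$, the image of $N$ in $U$ is the image of a morphism $\bar N\to U$ of $\Ulr(\bar R)$, and is therefore a subobject of $U$. In particular $\psi(N)$ is either $0$ or $E$. Choose $N$ minimal with $\psi(N)=E$.

Since the extension does not split, no proper subobject of $U$ maps onto $E$. Hence $\bar N\to U$ is surjective, and $F$ is a composition factor of $\bar N$. We will contradict this by showing that all composition factors of $N$ belong to $\Gamma$.

By minimality $\psi$ vanishes on every proper subobject of $N$. The sum $\rad N$ of the proper subobjects is therefore proper, and $G:=N/\rad N$ is simple. As $N\cap\Phi(F)$ is a proper subobject of $N$, the object $G$ is a quotient of $N/(N\cap\Phi(F))\subseteq\Phi(E)$. Thus $G$ is a composition factor of $\Phi(E)$.

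Now consider the radical filtration of $N$, which has at most $\nu(N)\le b$ non-zero layers. Let $H$ be a simple summand of $\rad^{j+1}N/\rad^{j+2}N$. Push out the extension
$$0\to\rad^{j+1}N/\rad^{j+2}N\to\rad^jN/\rad^{j+2}N\to\rad^jN/\rad^{j+1}N\to0$$
along the projection onto $H$. The result does not split, for otherwise $\rad^jN$ would have a map to the simple object $H$ that is non-zero on its radical. So $\Ext^1(H',H)\ne0$ for some simple summand $H'$ of $\rad^jN/\rad^{j+1}N$. By induction, every composition factor of $N$ is reached from $G$ by a path of length less than $b$, as required.
\end{proof}

The passage from a fan to wildness is a standard construction with orthogonal simple objects; compare \cite{Ri,FP}.

\begin{lemma}\label{wild}
A ring with an infinite fan is strictly Ulrich wild.
\end{lemma}

\begin{proof}
Choose pairwise non-isomorphic simple objects $G,H_1,\dots,H_5$ and non-zero classes $\varepsilon_i\in\Ext^1(G,H_i)$. Let
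$$0\to H_1\oplus\dots\oplus H_5\to N\to G\to0$$
represent $(\varepsilon_1,\dots,\varepsilon_5)$. Consider diagrams $\mathbf V$ of five linear maps $\phi_i\colon V\to V_i$ between finite-dimensional vector spaces. Tensor the sequence above with $V$ and push out along the maps $1\otimes\phi_i$. We get a sequence
$$0\to\bigoplus_i H_i\otimes V_i\to\Theta(\mathbf V)\to G\otimes V\to0,$$
functorial in $\mathbf V$, whose class is $(\varepsilon_i\otimes\phi_i)_i$. The functor $\Theta$ is exact because the two end terms are.

Since $\Hom(H_i,G)=0$, a morphism $\Theta(\mathbf V)\to\Theta(\mathbf V')$ induces morphisms of the end terms. These are given by linear maps $\alpha\colon V\to V'$ and $\alpha_i\colon V_i\to V_i'$. Comparing extension classes, we find that $\alpha_i\phi_i=\phi_i'\alpha$. Since $\Hom(G,H_i)=0$, the morphism is determined by $\alpha$ and the $\alpha_i$. Thus $\Theta$ is fully faithful.

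To a finite-dimensional module $W$ over the free algebra $k\langle a,b\rangle$, attach the diagram in which $V=W\oplus W$, each $V_i=W$, and the five maps send $(v,v')$ to
$$v,\qquad v',\qquad v+v',\qquad v+av',\qquad v+bv'.$$
The first three maps force a morphism of such diagrams to come from a single linear map $W\to W'$, and the last two force that map to commute with $a$ and $b$. So this exact functor is fully faithful too. Finally, for any finitely generated algebra $\Lambda$, there is a fully faithful exact functor from the finite-dimensional $\Lambda$-modules to the finite-dimensional $k\langle a,b\rangle$-modules \cite{Br}.
\end{proof}

\section{Curves and surfaces}

We must now find an infinite fan on some linear section of $X$. A complete intersection curve of degree $d$ has dualizing sheaf $\OO(\sigma-2)$, so its arithmetic genus $g$ satisfies $2g-2=d(\sigma-2)$. When $\sigma\ge3$ we have $g\ge2$, and a curve section will do. When $\sigma=2$ the curve sections have genus one, and we have to stop at a surface.

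\subsection*{Genus at least two}

The following is well known.

\begin{prop}\label{curve}
Let $C$ be an integral complete intersection curve of arithmetic genus $g\ge1$. Then $C$ has infinitely many Ulrich line bundles. If $g\ge2$, its coordinate ring has an infinite fan.
\end{prop}

\begin{proof}
Start with a line bundle $N$ of negative degree, so that $H^0(N)=0$. If $H^1(N)\ne0$, then $\omega_C\otimes N^{-1}$ has a non-zero section, and this section does not vanish at a general smooth point $p$. Hence $h^1(N(p))=h^1(N)-1$ and $H^0(N(p))=0$. Continuing, we reach a line bundle without cohomology. Such bundles form an open subset of the Picard scheme, which has dimension $g$, and their twists by $\OO(1)$ are Ulrich. Being of rank one, they are simple. Any two of them, say $L$ and $L'$, have the same degree, so
$$\dim\Ext^1(L,L')=h^1(L^{-1}\otimes L')\ge g-1.$$
\end{proof}

\subsection*{Genus one}

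Let $Y$ be a smooth complete intersection surface with $\sigma=2$, and let $H$ be its hyperplane class. Then $K_Y=-H$, and $Y$ is a del Pezzo surface of degree $d=3$ or $4$. It is the blow-up of $\PP^2$ at $9-d$ points.

Let $E$ be an Ulrich bundle of rank $a$ on $Y$. From $\chi(E)=ad$ and $\chi(E(-1))=0$ we get $c_1(E)\cdot H=ad$. We may therefore write
$$c_1(E)=aH+v_E,\qquad v_E\cdot H=0.$$

\begin{lemma}\label{euler}
If $E$ and $F$ are Ulrich bundles on $Y$ of ranks $a$ and $b$, then $\Ext^2(E,F)=0$ and $\chi(E,F)=-ab-v_E\cdot v_F$.
\end{lemma}

\begin{proof}
The space $\Ext^2(E,F)$ is dual to $\Hom(F,E(-1))$. The latter vanishes because $F$ is globally generated and $H^0(E(-1))=0$. By Riemann--Roch,
$$\chi(E,F)=a\chi(F)+b\chi(E^*)-ab\,\chi(\OO_Y)-c_1(E)\cdot c_1(F).$$
Here $\chi(F)=bd$, $\chi(E^*)=\chi(E(-1))=0$, $\chi(\OO_Y)=1$, and $c_1(E)\cdot c_1(F)=abd+v_E\cdot v_F$.
\end{proof}

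\begin{prop}\label{delpezzo}
There are Ulrich line bundles $L$ and $L'$ on $Y$ with $v_L+v_{L'}=0$, and the coordinate ring of $Y$ has an infinite fan.
\end{prop}

\begin{proof}
We use additive notation for line bundles. Any class $L$ with $L\cdot H=d$ and $L^2=d-2$ is Ulrich. Indeed, Riemann--Roch gives $\chi(L-H)=\chi(L-2H)=0$. The classes $L-H$ and $L-2H$, and their Serre duals $-L$ and $H-L$, are non-zero and have non-positive degree, so none of them has a section.

Let $\ell$ be the pullback of a line and let the $e_i$ be the exceptional classes. We can take $L=\ell$ if $d=3$, and $L=2\ell-e_1-e_2$ if $d=4$. The class $L'=2H-L$ satisfies the same two numerical conditions, and $v_L+v_{L'}=0$.

Now apply Propositions~\ref{curve} and~\ref{simple} to a smooth hyperplane section of $Y$. Each of the infinitely many Ulrich line bundles on that curve is a composition factor of the restriction of a simple Ulrich bundle on $Y$ of rank at most $q$. So there are infinitely many simple Ulrich bundles $G$ on $Y$ of rank at most $q$. For each of them Lemma~\ref{euler} gives
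$$\chi(L,G)+\chi(L',G)=-2\rank(G)<0.$$
Thus $\Ext^1(L,G)\ne0$ or $\Ext^1(L',G)\ne0$, and one of these alternatives occurs infinitely often.
\end{proof}

\subsection*{Stable bundles of large rank}

The next statement is classical for curves, and for cubic surfaces it is contained in \cite{CH}. We include the usual dimension count, which covers all the cases we need in every characteristic.

\begin{prop}\label{large}
Let $Z$ be a smooth complete intersection which is either a curve of genus $g\ge2$ or a surface with $\sigma=2$. For each even $r\ge2$, the moduli space of stable Ulrich bundles of rank $r$ on $Z$ has dimension at least $r^2+1$.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the stack of Ulrich bundles $E$ of rank $r$, subject in the surface case to the condition $v_E=0$. It is of finite type. It is non-empty, as it contains direct sums of the line bundles found in Propositions~\ref{curve} and~\ref{delpezzo}. The Ulrich condition is open, and $\Ext^2$ vanishes between Ulrich bundles on $Z$. So the stack of Ulrich bundles of any given numerical type is smooth, and in particular $\mathcal M$ has pure dimension $-\chi(E,E)$. This number is $r^2(g-1)$ for the curve and $r^2$ for the surface.

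A member of $\mathcal M$ which is not simple fits into an exact sequence $0\to F\to E\to G\to0$ of Ulrich bundles, with $F$ and $G$ of positive ranks $a$ and $b$. Only finitely many numerical types of $F$ and $G$ occur. For fixed $F$ and $G$, the extensions form the stack $[\Ext^1(G,F)/\Hom(G,F)]$. Hence the sequences of a given numerical type form a stack of dimension
$$-\chi(F,F)-\chi(G,G)-\chi(G,F)=\dim\mathcal M+\chi(F,G),$$
which maps representably to $\mathcal M$. On the curve, $\chi(F,G)=-ab(g-1)<0$. On the surface $v_G=-v_F$, so $\chi(F,G)=-ab+v_F^2$, and this is negative by the Hodge index theorem. The simple objects are therefore dense in $\mathcal M$. Their automorphisms are scalars, so their moduli space has dimension at least $\dim\mathcal M+1$.
\end{proof}

\section{Summary}

Combining \S1 and \S2, we obtain the classification announced in the introduction.

\begin{thm}\label{main}
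Let $X\subseteq\PP^n$ be a smooth complete intersection of dimension $m\ge1$ over an algebraically closed field.
\begin{enumerate}
\item Suppose $\sigma\le1$. Then $X$ has only finitely many indecomposable Ulrich bundles.
\item Suppose $\sigma=2$ and $m=1$. Then the indecomposable Ulrich bundles of each rank form a one-parameter family, and the stable ones have rank one.
\item In every other case:
\begin{enumerate}
\item $X$ is strictly Ulrich wild; and
\item there is a constant $q$ such that, for each even $r\ge2$, the stable Ulrich bundles on $X$ of some rank between $r$ and $qr$ have a moduli space of dimension at least $r^2+1$.
\end{enumerate}
\end{enumerate}
In cases {\rm(1)} and {\rm(2)}, $X$ is not strictly Ulrich wild.
\end{thm}

\begin{proof}
Item (1) is clear for linear spaces. For quadrics it follows from the finiteness theorem of \cite{BEH}, which allows any characteristic. In case (2), Atiyah's classification \cite{At} shows that the indecomposable Ulrich bundles are the bundles $N(1)\otimes F_r$. Here $N$ is a non-trivial line bundle of degree zero, and $F_r$ is the indecomposable $r$-fold self-extension of $\OO_X$. For $r>1$ these have non-scalar endomorphisms. A strictly wild category has infinitely many indecomposables, and it has non-simple objects with endomorphism ring $k$. This gives the last sentence of the theorem.

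For (3), let $Z$ be a general linear section of $X$, of dimension one if $\sigma\ge3$ and of dimension two if $\sigma=2$. It is smooth by Bertini's theorem, and it is connected because it is a complete intersection of positive dimension. Its coordinate ring has an infinite fan, by Proposition~\ref{curve} or Proposition~\ref{delpezzo}. Now (a) follows from Proposition~\ref{fan} and Lemma~\ref{wild}. Since $X$ and $Z$ have the same degree, (b) follows from Propositions~\ref{large} and~\ref{simple}.
\end{proof}

The quadratic rate in (3b) cannot be improved, since $C(R)$ has $c(m+1)$ generators and hence $\dim\MM_R(\nu)\le c(m+1)\nu^2$. Our argument does not identify the individual ranks that occur, and the constant $q$ that it gives is very large.

Smoothness was used in (3a) only to find a good linear section. The same proof therefore applies to many singular varieties.

\begin{thm}
Let $X$ be an integral complete intersection of positive dimension. Assume either that $\sigma\ge3$, or that $\sigma=2$ and some linear section of $X$ is a smooth surface of the expected codimension. Then $X$ is strictly Ulrich wild. In particular this holds for every integral hypersurface of positive dimension and degree at least four.
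\end{thm}

\begin{proof}
A general curve section of $X$ is irreducible and generically smooth. It is also Cohen--Macaulay, and so it is integral. Apply Proposition~\ref{curve} in the first case and Proposition~\ref{delpezzo} in the second, followed by Proposition~\ref{fan} and Lemma~\ref{wild}.
\end{proof}

We close with a consequence for non-commutative algebra. The {\it generalized Clifford algebra} $C_f$ of a form $f(x_1,\dots,x_n)$ of degree $d$ is generated by $Y_1,\dots,Y_n$, subject to the identity $(\sum_ix_iY_i)^d=f(x)$. Van den Bergh \cite{VdB} found irreducible representations of unbounded dimension for binary forms of degree at least four. Coskun, Kulkarni and Mustopa \cite{CKM} treated ternary cubics.

\begin{cor}
Let $f$ be a form of degree $d\ge3$ in $n\ge2$ variables which defines a smooth hypersurface in $\PP^{n-1}$. Assume that the characteristic does not divide $d$ and that $(d,n)\ne(3,2)$. Then the category of finite-dimensional $C_f$-modules is strictly wild, and $C_f$ has irreducible representations of arbitrarily large finite dimension.
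\end{cor}

\begin{proof}
We have $C_f=C(R)$ for the branched cover $R=k[x_1,\dots,x_n,z]/(z^d-f)$. The variety $\Proj R$ is smooth of dimension $n-1$, with $\sigma=d-1$. Apply Lemma~\ref{abelian} and Theorem~\ref{main}(3).
\end{proof}

\end{document}
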